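\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\def\PP{\mathbb{P}}
\def\KK{\mathbb{K}}
\def\OO{\mathcal{O}}
\def\FF{\mathcal{F}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Hi}{Hi}
\DeclareMathOperator{\gr}{gr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{About effective Chow stability of projective bundles over a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle

\begin{abstract}
We show that over a curve of genus $g\geq 3$, the projectivisation of a Mumford stable, polystable or semistable bundle of any rank is respectively Chow stable, polystable or semistable for every polarization of slope at least $2g+1$. In genus $2$ the same holds with the bound $11/2$.
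\end{abstract}

Let $E$ be a vector bundle of rank $r\geq 2$ over a smooth complex projective curve $C$ of genus $g\geq 2$. A polarization of $\pi\colon\PP(E)\to C$ has the form $L=\OO_{\PP(E)}(a)\otimes\pi^*M$ with $a\geq 1$. We call
$$\mu(L)=\mu(\pi_*L)=a\mu(E)+\deg M$$
its slope, and we ask when the embedding of $\PP(E)$ by $|L|$ is Chow stable. For the curve itself, D.~Mumford \cite{Mu} showed that degree $2g+1$ suffices. I.~Morrison \cite{Mo} proved Chow stability for $E$ stable of rank $2$, $a=1$ and $\deg M$ large, and conjectured that Chow and Hilbert stability of a ruled surface are equivalent to stability of the bundle \cite[Conjecture 5.10]{Mo}. R.~Seyyedali \cite{S1,S2} treated stable bundles of any rank, with $a$ fixed and $M$ a large power of an ample line bundle. A.~Della Vedova and F.~Zuddas \cite{DZ} proved that the large powers of a fixed $L$ are Chow polystable exactly when $E$ is polystable. J.~Keller \cite[Theorem 2.2]{Ke} considered indecomposable strictly semistable bundles of rank $2$, for which the large powers of a fixed $L$ are Chow semistable and not Chow polystable. In each of these results the polarization goes to infinity along a fixed half-line. The results of \cite{S1,S2,DZ,Ke} rest on asymptotic analysis, and their thresholds are not explicit and may depend on $C$, on $E$ and on the half-line.

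Here we obtain an explicit threshold which is independent of $E$, of $r$ and of $a$. To our knowledge, no threshold with this uniformity was known to exist. Put
\begin{equation}\label{muC}
\mu_C=\begin{cases}2g+\dfrac{2}{g-1}&\text{if $C$ is not hyperelliptic,}\\[3mm]
2g+\dfrac12+\dfrac{1}{g-1}&\text{if $C$ is hyperelliptic.}\end{cases}
\end{equation}
Our main result, Theorem \ref{main}, shows that \emph{if $E$ is semistable and $\mu(L)\geq\mu_C$, then $(\PP(E),L)$ is Chow semistable, and it is Chow polystable or stable exactly when $E$ is polystable or stable}. The same holds for Hilbert stability. With the known computation for unstable bundles, this gives the equivalence conjectured by Morrison, in every rank, on an explicit translate of the whole ample cone. For $g\geq3$ one has $\mu_C\leq 2g+1$, which is Mumford's bound for curves, and no smaller integer would do.

The proof is algebraic. It applies to a larger class of fibrations, for which Chow semistability passes from the generic fibre to the total space (Theorem \ref{fibration}). The idea of combining Clifford's theorem with a concave envelope is Mumford's, in the case of curves \cite[\S4]{Mu}, and the subsheaves generated by spaces of sections of a semistable bundle were studied by D.~Butler \cite{Bu}. We also borrow from H.~Chen \cite{Chen} the use of Harder--Narasimhan filtrations as multiplicative filtrations of a graded ring, and Lemma \ref{mix} is in the spirit of the concave transform of S.~Boucksom and H.~Chen \cite{BC}.

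\medskip
\noindent {\bf Conventions}: Projective spaces and bundles parametrize quotients of rank one, so that $\pi_*L=S^aE\otimes M$. Stability of bundles is meant in the sense of Mumford. For a bundle $F$ on $C$ and $t\in\mathbb R$, we write $F^{\geq t}$ for the step of the Harder--Narasimhan filtration made of the factors of slope $\geq t$. A morphism $F\to F'$ sends $F^{\geq t}$ into $F'^{\geq t}$. We use freely that tensor products of semistable bundles are semistable \cite[Theorem 3.1.4]{HL}, so that the minimal slope $\mu_{\min}$ is additive under tensor products. The function field of $C$ is denoted by $\KK$.

\section{Chow weights and Clifford bounds}

\subsection{Definition of the Chow weight}\label{SectChow}

Let $U$ be a finite dimensional vector space over a field of characteristic zero. A basis $(u_i)$ with real weights $(\lambda_i)$ defines a filtration $\FF^\lambda U=\langle u_i:\lambda_i\geq\lambda\rangle$, to which the basis is said to be adapted. Any two filtrations have a common adapted basis. We denote by $\av(U,\FF)$ the average of the $\lambda_i$. If the weights are nonnegative, then
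$$\dim U\cdot\av(U,\FF)=\int_0^\infty\dim\FF^\lambda U\,d\lambda,$$
and this equals $\sum_{\lambda\geq1}\dim\FF^\lambda U$ if they lie in $\mathbb N$.

Let $Z\subset\PP(U)$ be a geometrically integral subvariety, contained in no hyperplane, with homogeneous coordinate ring $R=\bigoplus R_k$. Let $\FF^\lambda R_k$ be the span of the monomials of degree $k$ in the $u_i$ whose weight is at least $\lambda$.

\begin{definition}
The Hilbert weights and the Chow weight of $\FF$ are
$$\Hi_k(Z,\FF)=\frac1k\av(R_k,\FF)-\av(U,\FF),\qquad \Ch(Z,\FF)=\lim_{k\to\infty}\Hi_k(Z,\FF).$$
\end{definition}

These numbers do not change if we extend the field or add a constant to the $\lambda_i$, and they are positively homogeneous in $(\lambda_i)$. The limit exists for rational weights by \cite[Proposition 2.11]{Mu}. The $\Hi_k$ are Lipschitz in $(\lambda_i)$ uniformly in $k$, so the limit exists for all real weights and is continuous in them.

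Suppose that the field is algebraically closed and that the $\lambda_i$ are integers with sum zero. Put $\rho(\tau)u_i=\tau^{\lambda_i}u_i$. The limit of $\rho(\tau)Z$ at $\tau=0$ is $Z_0=\mathrm{Proj}(\gr R)$. By \cite[\S2]{Mu}, $\Ch(Z,\FF)$ is a positive multiple of the order of the pole of $\rho(\tau)\Phi_Z$ at $\tau=0$, where $\Phi_Z$ is the Chow form. The Hilbert--Mumford criterion, in the form of \cite[Theorem 1.4]{Kem} for the last item, says that $Z$ is
\begin{itemize}
\item Chow semistable if and only if $\Ch(Z,\FF)\geq0$ for all $\FF$;
\item Chow stable if and only if $\Ch(Z,\FF)>0$ whenever the weights are not all equal;
\item Chow polystable if and only if it is Chow semistable and the cycle of $Z_0$ is projectively equivalent to $Z$ for every $\FF$ with rational weights and $\Ch(Z,\FF)=0$.
\end{itemize}
In each case it is enough to take weights in $\mathbb N$. The same criterion holds for the $k$-th Hilbert point of $Z$, with $\Hi_k$ in place of $\Ch$ and the Hilbert point of $Z_0$ in place of its cycle, when $k$ is large in terms of the Hilbert polynomial. A pair $(X,L)$ with $L$ very ample is said to have one of these properties if $X\subset\PP(H^0(X,L))$ has it.

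The first part of the next lemma is due to G.~Kempf \cite{Kem}. We recall a proof by the method of Kempf and Ness \cite{KN}, because we need the case of equality.

\begin{lemma}\label{veronese}
Let $U_0$ be a vector space over $\KK$, let $U$ be a Schur power of $U_0$, and let $Z\subset\PP(U)$ be invariant under $SL(U_0)$. Then $Z$ is Chow semistable over $\overline\KK$.

If $Z=\PP(U_0)\subset\PP(S^aU_0)$ and $\FF$ is a filtration of $S^aU_0$ with integer weights and $\Ch(Z,\FF)=0$, then $\FF$ is induced by a filtration of $U_0$ with rational weights.
\end{lemma}

\begin{proof}
We extend the scalars to $\overline\KK$, which is isomorphic to $\mathbb C$ as a field, and fix a hermitian product on $U_0$. The Chow form $\Phi$ is fixed by $SL(U_0)$, so the linear form $B\mapsto\langle B\Phi,\Phi\rangle$ on $\mathfrak{sl}(U)$ is invariant under $SU(U_0)$. It vanishes by Schur's lemma. Take a filtration with integer weights, normalized to have sum zero, and define $\rho$ by an orthonormal adapted basis. The decomposition $\Phi=\sum\Phi_j$ into weight vectors of $\rho$ is orthogonal, and we get $\sum j\Vert\Phi_j\Vert^2=0$. Hence $\Ch\geq0$, and equality forces $\Phi=\Phi_0$, so that $\rho$ preserves $Z$.

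For the Veronese variety, this means that the generator of $\rho$ comes from a diagonalizable endomorphism of $U_0\otimes\overline\KK$. Thus $\FF$ is induced by a filtration $\mathcal G$ of $U_0\otimes\overline\KK$. One has $\mathcal G^\gamma=\{x: x^a\in\FF^{a\gamma}\}$. So $\mathcal G$ has rational weights and is Galois invariant, hence defined over $\KK$.
\end{proof}

\subsection{Construction of a Clifford measure}

We define a function $\psi$ on $[0,\infty)$ by $\psi(t)=t+1-g$ for $t\geq 2g-1$, and as follows for smaller $t$. If $C$ is not hyperelliptic, then
$$\psi(t)=\begin{cases}1&0\leq t\leq1,\\ (t+1)/2&1\leq t\leq 2g-3,\\ \min(t+2-g,\,g)&2g-3\leq t\leq 2g-1.\end{cases}$$
If $C$ is hyperelliptic, then
$$\psi(t)=j+\frac jg\max(t-2j+1,\,0)\qquad\text{for } 2j-2\leq t<2j,\quad j=1,\dots,g.$$
In both cases $\psi$ is nondecreasing and right continuous. Let $\nu$ be the positive measure on $[0,\infty)$ with $\nu([0,t])=\psi(t)$. On $(2g-1,\infty)$ it is the Lebesgue measure. The following lemma collects known bounds.

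\begin{lemma}\label{clifford}
If $F$ is a bundle on $C$ with $\mu_{\min}(F)\geq0$, then
$$h^0(F)\leq\int\rk F^{\geq t}\,d\nu(t).$$
\end{lemma}

\begin{proof}
Summing over the Harder--Narasimhan factors, it suffices to show that $h^0(F)\leq n\psi(t)$ for $F$ semistable of rank $n$ and slope $t\geq0$. For $t>2g-2$ we have $h^0(F)=n(t+1-g)\leq n\psi(t)$, so we assume $t\leq 2g-2$.

Suppose that $C$ is not hyperelliptic. For $t<1$ no nonzero section of $F$ vanishes at a point, so $h^0(F)\leq n$. By Serre duality this gives $h^0(F)\leq n(t+2-g)$ for $t>2g-3$. For $1\leq t\leq2g-3$, the bound $h^0(F)\leq n(t+1)/2$ is a theorem of R.~Re \cite{Re}.

Suppose that $C$ is hyperelliptic, with hyperelliptic line bundle $H$. For $t=2j-2$ we use Clifford's bound $h^0(F)\leq n(1+t/2)$, see \cite[Theorem 2.1]{BGN}. For $2j-2<t<2j$ the bound comes from \cite[Theorem 6.2]{BMNO}, and can be seen as follows. The sequence $0\to H^{-1}\to\OO_C^2\to H\to0$ shows that $i\mapsto h^0(F\otimes H^i)$ is convex. This function vanishes at $i=-j$ and equals $n(t-2j+1+g)$ at $i=g-j$. Hence $h^0(F)\leq\frac jg\,n(t-2j+1+g)\leq n\psi(t)$.
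\end{proof}

The value of $\mu_C$ comes from the next lemma.

\begin{lemma}\label{concave}
Let $\mu\geq\mu_C$ and let $f$ be a continuous, piecewise linear, concave and nonincreasing function on $[0,\mu]$. Then
$$\frac1{\mu+1-g}\int_{[0,\mu]}f\,d\nu\ \leq\ \frac1\mu\int_0^\mu f\,dt.$$
\end{lemma}

\begin{proof}
Equality holds for constants. Up to a constant, $f$ is a nonnegative combination of the functions $-\max(t-s,0)$ with $s\in[0,\mu]$. For such a function, integration by parts turns the inequality into
\begin{equation}\label{D}
\int_s^\mu D(t)\,dt\geq0,\qquad\text{where } D(t)=\frac{\mu+1-g}{\mu}\,t-\psi(t).
\end{equation}
On $[0,2g-1]$ put $e(t)=\psi(t)-(t+1)/2$, and let $\kappa=\int_0^{2g-1}e$. If $C$ is not hyperelliptic, then $0\leq e\leq\frac12$ and $\kappa=\frac34$. If $C$ is hyperelliptic, then $e$ decreases linearly from $\frac12$ to $0$ on $[2j-2,2j-1]$ and equals $(\frac jg-\frac12)(t-2j+1)$ on $[2j-1,2j)$, so that $\kappa=\frac14+\sum_{j=1}^{g-1}\frac j{2g}=\frac g4$. In both cases
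$$e\leq\frac12,\qquad\int_0^se\geq0\ \text{ for }0\leq s\leq2g-1,\qquad \mu_C=2g+\frac{4\kappa+1}{2(g-1)}.$$
Since $\int_0^\mu\psi=\frac{\mu^2}2-(g-1)\mu+\frac{(2g-1)^2}4+\kappa$, we find
$$\int_0^\mu D=\frac{g-1}{2}(\mu-\mu_C)\geq0.$$
Let $\beta=\frac12-\frac{g-1}\mu>0$ and $s_0=\min(1/\beta,\,2g-1)$. We have $D(t)=\beta t-\frac12-e(t)$ on $[0,2g-1]$ and $D(t)=(g-1)(1-t/\mu)$ on $[2g-1,\mu]$. Thus $D\geq0$ on $[s_0,\mu]$, which proves \eqref{D} for $s\geq s_0$. For $s\leq s_0$ we have $\int_0^sD=\frac s2(\beta s-1)-\int_0^se\leq0$, so that $\int_s^\mu D\geq\int_0^\mu D\geq0$.
\end{proof}

\section{Harder--Narasimhan filtrations and Chow semistability of fibrations}

\subsection{Construction of filtrations on the generic fibre}\label{setting}

Let $W$ be a semistable bundle on $C$ of slope $\mu\geq\mu_C$, and let $V=H^0(C,W)$. As $\mu>2g$, we have $H^1(C,W(-p-q))=0$ for all $p,q\in C$. Hence $V$ generates $W$, it embeds $\PP(W)$ in $\PP(V)$, and $N=\dim V=(\mu+1-g)\rk W$.

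Let $X\subset\PP(W)$ be a closed integral subvariety such that $\pi\colon X\to C$ is onto, and let $L=\OO_{\PP(W)}(1)|_X$. Let $Y\subset\PP(W_\KK)$ be the generic fibre and $n$ its dimension. Throughout this section we assume:
\begin{enumerate}
\item[(a)] $Y$ is geometrically integral, lies in no hyperplane, and is Chow semistable over $\overline\KK$;
\item[(b)] $L^{n+1}=(n+1)\,\mu\deg Y$.
\end{enumerate}
Condition (b) is the case of equality in the inequality of Cornalba--Harris and Bost \cite{CH,Bo}.

Let $R$ and $A$ be the homogeneous coordinate rings of $X\subset\PP(V)$ and of $Y\subset\PP(W_\KK)$. Let $W_k$ be the image of $S^kW\to\pi_*L^k$. This is a vector bundle with generic fibre $A_k$. It is generated by $R_k$ and satisfies $\mu_{\min}(W_k)\geq k\mu$, and $W_1=W$. For large $k$ we have $R_k=H^0(C,W_k)=H^0(X,L^k)$. Comparing Hilbert polynomials, we see that (b) is equivalent to
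\begin{equation}\label{growth}
\lim_{k\to\infty}\frac{\dim R_k}{k\rk W_k}=\mu.
\end{equation}

We fix a filtration $\FF$ of $V$, given by a basis $v_1,\dots,v_N$ with integer weights $0\leq\lambda_i\leq\Lambda$. Let $W_k^\lambda\subset W_k$ be the subsheaf generated by $\FF^\lambda R_k$, which need not be saturated, and write $W^\lambda=W_1^\lambda$. For each $t\in[0,\mu]$ we define a filtration of $A_k$ by
$$\FF_t^\lambda A_k=\text{the generic fibre of }(W_k^\lambda)^{\geq kt}.$$
This space is $A_k$ for $\lambda\leq0$ and zero for $\lambda>k\Lambda$, so the weights of $\FF_t$ on $A_k$ lie in $\{0,\dots,k\Lambda\}$. We put
$$m_k(t)=\frac1k\av(A_k,\FF_t)=\frac1{k\rk W_k}\sum_{\lambda=1}^{k\Lambda}\rk\,(W_k^\lambda)^{\geq kt},\qquad m=m_1.$$
The function $m$ is a nonincreasing, left continuous step function on $[0,\mu]$. Let $f$ be its least concave majorant. Then $f$ is continuous, piecewise linear and nonincreasing, with $f(0)=m(0)$ and $f(\mu)=m(\mu)$.

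\begin{lemma}\label{mix}
For every $t\in[0,\mu]$, the number $\liminf_k m_k(t)$ is at least $f(t)$. It is also at least $m(t)+\Ch(Y,\FF_t|_{A_1})$.
\end{lemma}

\begin{proof}
The filtrations have the following multiplicative property: if $x_j\in\FF_{t_j}^{\ell_j}A_1$ for $j=1,\dots,k$ and $\sum t_j\geq kt$, then
\begin{equation}\label{mult}
x_1\cdots x_k\in\FF_t^{\ell}A_k,\qquad\ell=\textstyle\sum\ell_j.
\end{equation}
Indeed, the bundle $\bigotimes_j(W^{\ell_j})^{\geq t_j}$ has minimal slope at least $kt$, and multiplication maps it into $W_k^\ell$. So its image lies in $(W_k^\ell)^{\geq kt}$.

Write $t=\theta t'+(1-\theta)t''$ with $\theta\in[0,1]$ and $0\leq t''\leq t'\leq\mu$. Choose a basis $(u_i)$ of $A_1$ adapted to both $\FF_{t'}$ and $\FF_{t''}$, with respective weights $p_i$ and $q_i$ in $[0,\Lambda]$. Let $\mathcal H$ be the filtration of $A_1$ in which $u_i$ has weight $\theta p_i+(1-\theta)q_i$, extended to $A_k$ as in Section \ref{SectChow}.

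Consider a monomial $u=u_{i_1}\cdots u_{i_k}$. For every subset $S\subset\{1,\dots,k\}$ with $\lceil\theta k\rceil$ elements, \eqref{mult} gives
$$u\in\FF_t^{\ell(S)}A_k,\qquad \ell(S)=\sum_{j\in S}p_{i_j}+\sum_{j\notin S}q_{i_j}.$$
The mean of $\ell(S)$ over these subsets is $\sum_j\big(\theta_kp_{i_j}+(1-\theta_k)q_{i_j}\big)$, where $\theta_k=\lceil\theta k\rceil/k$. It differs from the $\mathcal H$-weight of the monomial by at most $\Lambda$. Choosing $S$ with $\ell(S)$ maximal, we get $\mathcal H^\lambda A_k\subset\FF_t^{\lambda-\Lambda}A_k$ for all $\lambda$. Hence $km_k(t)\geq\av(A_k,\mathcal H)-\Lambda$, and
$$\liminf_k m_k(t)\geq\theta m(t')+(1-\theta)m(t'')+\Ch(Y,\mathcal H).$$
By (a) we have $\Ch(Y,\mathcal H)\geq0$, and the supremum over $\theta,t',t''$ gives the first assertion. The choice $t'=t''=t$ gives the second.
\end{proof}

\subsection{Estimate of the Chow weight}

The space $\FF^\lambda R_k$ can be smaller than $H^0(C,W_k^\lambda)$, but a bounded shift of $\lambda$ makes up for this.

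\begin{lemma}\label{shift}
There are integers $k_0,c\geq 0$ such that $H^0(C,W_k^\lambda)\subset\FF^{\lambda-c}R_k$ for all $k\geq k_0$ and all $\lambda\in\mathbb Z$.
\end{lemma}

\begin{proof}
Let $P=\mathbb C[z,y_1,\dots,y_N]$, where $z$ has bidegree $(0,-1)$ and $y_i$ has bidegree $(1,\lambda_i)$. This ring acts on $\mathcal B=\bigoplus_{k\geq0,\,\lambda\in\mathbb Z}W_k^\lambda$, with $z$ acting by the inclusions $W_k^\lambda\subset W_k^{\lambda-1}$ and $y_i$ by multiplication by $v_i$. By construction $\mathcal B$ is a quotient of $\OO_C\otimes P$, so it defines a coherent sheaf on $C\times\mathrm{Spec}\,P$. As $C$ is projective, $\bigoplus H^0(C,W_k^\lambda)$ is a finitely generated $P$-module. Choose nonzero generators $b_j\in H^0(C,W_{k_j}^{\ell_j})$, and note that $\ell_j\leq k_j\Lambda$. Choose $k_0\geq\max k_j$ such that $R_{k_0}=H^0(C,W_{k_0})$.

For $k\geq k_0$, the space $H^0(C,W_k^\lambda)$ is spanned by products $b_jv$, where $v$ is a monomial in the $v_i$ of degree $k-k_j$ and weight at least $\lambda-\ell_j$. Write $v=v'v''$ with $v'$ of degree $k_0-k_j$. Then $b_jv'\in R_{k_0}=\FF^0R_{k_0}$, while $v''$ has weight at least $\lambda-\ell_j-(k_0-k_j)\Lambda\geq\lambda-k_0\Lambda$. So we can take $c=k_0\Lambda$.
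\end{proof}

\begin{proposition}\label{bounds}
One has
\begin{align}
\lim_k\frac1k\av(R_k,\FF)&\geq\frac1\mu\int_0^\mu\liminf_km_k(t)\,dt,\label{lower}\\
\av(V,\FF)&\leq\frac1{\mu+1-g}\int_{[0,\mu]}m\,d\nu.\label{upper}
\end{align}
If equality holds in \eqref{upper}, then $\FF^\lambda V=H^0(C,W^\lambda)$ for all $\lambda$.
\end{proposition}

\begin{proof}
The bundle $W_k^\lambda$ is globally generated, so its Harder--Narasimhan slopes are nonnegative and $\deg W_k^\lambda=\int_0^\infty\rk\,(W_k^\lambda)^{\geq s}ds$. By Riemann--Roch,
$$h^0(W_k^\lambda)\geq k\int_0^\mu\rk\,(W_k^\lambda)^{\geq kt}\,dt-(g-1)\rk W_k.$$
For $k\geq k_0$, Lemma \ref{shift} then gives
\begin{align*}
\dim R_k\cdot\big(\av(R_k,\FF)+c\big)&\geq\sum_{\lambda=1}^{k\Lambda}h^0(W_k^\lambda)\\
&\geq k^2\rk W_k\left(\int_0^\mu m_k\,dt-\frac{(g-1)\Lambda}k\right).
\end{align*}
We divide by $k\dim R_k$, and \eqref{lower} follows from \eqref{growth} and Fatou's lemma.

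Since $W$ is semistable, the Harder--Narasimhan slopes of $W^\lambda$ lie in $[0,\mu]$. By Lemma \ref{clifford},
$$\dim\FF^\lambda V\leq h^0(W^\lambda)\leq\int_{[0,\mu]}\rk\,(W^\lambda)^{\geq t}\,d\nu(t).$$
Summing over $\lambda\geq1$ and dividing by $N=(\mu+1-g)\rk W$, we obtain \eqref{upper} and the last assertion.
\end{proof}

\begin{theorem}\label{fibration}
Let $W$ be a semistable bundle on $C$ of slope $\mu\geq\mu_C$, and let $X\subset\PP(W)$ be a subvariety dominating $C$ which satisfies {\rm(a)} and {\rm(b)}. Then $X\subset\PP(H^0(C,W))$ is Chow semistable.

If a filtration $\FF$ with weights in $\mathbb N$ has $\Ch(X,\FF)=0$, then $\FF^\lambda V=H^0(C,W^\lambda)$, each nonzero $W^\lambda$ is a subbundle of $W$ of slope $\mu$, and the filtration $(W^\lambda_\KK)$ of $W_\KK$ has Chow weight zero for $Y$. In particular, $X$ is Chow stable if $Y$ is Chow stable over $\overline\KK$.
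\end{theorem}

\begin{proof}
By Proposition \ref{bounds} and Lemmas \ref{mix} and \ref{concave},
\begin{align*}
\lim_k\frac1k\av(R_k,\FF)\geq\frac1\mu\int_0^\mu f\,dt&\geq\frac1{\mu+1-g}\int_{[0,\mu]}f\,d\nu\\
&\geq\frac1{\mu+1-g}\int_{[0,\mu]}m\,d\nu\geq\av(V,\FF).
\end{align*}
Thus $\Ch(X,\FF)\geq0$.

Suppose that $\Ch(X,\FF)=0$, so that all these inequalities are equalities. Then $\FF^\lambda V=H^0(C,W^\lambda)$, and $f=m$ Lebesgue almost everywhere on $(2g-1,\mu)$. As $m$ is a step function, $f$ is constant near $\mu$. Being concave and nonincreasing, $f$ is constant on $[0,\mu]$. Hence $m(0)=m(\mu)$, which means that $(W^\lambda)^{\geq\mu}=W^\lambda$ for all $\lambda$. Since $W$ is semistable of slope $\mu$, each nonzero $W^\lambda$ has slope $\mu$ and is saturated in $W$.

It follows that $\FF_t|_{A_1}$ is the filtration $(W_\KK^\lambda)$ for every $t$, and that $m$ is the constant $\av(V,\FF)$. By \eqref{lower} and the second assertion of Lemma \ref{mix}, the Chow weight of this filtration for $Y$ is at most $\Ch(X,\FF)=0$. By (a) it is zero. If $Y$ is Chow stable, each $W^\lambda$ is therefore $0$ or $W$, and the weights of $\FF$ are all equal.
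\end{proof}

For $W$ of rank one and $g\geq3$, we recover Mumford's theorem on curves of degree at least $2g+1$. Here is a first application in higher dimension.

\begin{corollary}\label{flags}
Let $\pi\colon X\to C$ be a bundle of partial flags in a semistable bundle $E$, for instance a Grassmann bundle. Let $L$ be a relatively ample line bundle on $X$ with $\mu(\pi_*L)\geq\mu_C$. Then $L$ is very ample and $(X,L)$ is Chow semistable.
\end{corollary}

\begin{proof}
By the Borel--Weil theorem there are a partition $\alpha$ and a line bundle $M$ such that $\pi_*L^k=S_{k\alpha}E\otimes M^k$, where $S_{k\alpha}$ is a Schur functor, and $X$ embeds in $\PP(W)$ for $W=\pi_*L$. The bundle $\pi_*L^k$ is semistable of slope $k\mu(W)$. So \eqref{growth}, and hence (b), follows from Riemann--Roch. Condition (a) follows from Lemma \ref{veronese}.
\end{proof}

\section{Projective bundles and balanced metrics}

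We return to $X=\PP(E)$ and $L=\OO_{\PP(E)}(a)\otimes\pi^*M$, with $a\geq1$ and $\mu=\mu(L)\geq\mu_C$. Here $W_k=S^{ak}E\otimes M^k$, $W=W_1$ and $V=H^0(X,L)$, and $X\subset\PP(W)$ is the relative Veronese embedding. If $E$ is semistable, we are in a special case of Corollary \ref{flags}. So the assumptions of Section \ref{setting} hold, $L$ is very ample, and $H^1(X,L)=H^1(C,W)=0$.

\subsection{Computation of the weights attached to subbundles}

The computation in this subsection is essentially that of \cite[Section 4]{DZ}; see also \cite{Mo} and \cite[Theorem 5.13]{RT}.

Let $0=E_0\subsetneq E_1\subsetneq\dots\subsetneq E_l=E$ be subbundles with semistable quotients $G_i=E_i/E_{i-1}$, and put $G=\bigoplus G_i$. Rational weights $c_1>\dots>c_l\geq0$ induce a filtration of $W_k$ by subbundles $\widetilde W_k^\lambda$, with graded bundle $S^{ak}G\otimes M^k$. The summand $\bigotimes_iS^{b_i}G_i\otimes M^k$ has weight $\sum b_ic_i$ and is semistable of slope $\sum b_i\mu(G_i)+k\deg M$. We say that the filtration $\FF^\lambda V=H^0(C,\widetilde W_1^\lambda)$ is \emph{induced by} $(E_i,c_i)$. When $L$ is very ample, it satisfies
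\begin{equation}\label{incl}
\FF^\lambda R_k\subset H^0(C,\widetilde W_k^\lambda).
\end{equation}
Put $\bar c=\frac1r\sum c_i\rk G_i$ and
$$\Delta=\sum_{i=1}^lc_i\rk G_i\,\big(\mu(G_i)-\mu(E)\big)=\sum_{i=1}^{l-1}(c_i-c_{i+1})\rk E_i\,\big(\mu(E_i)-\mu(E)\big).$$
Let $\gamma,d\in\mathbb Q^r$ be the vectors which list the $c_i$ and the $\mu(G_i)$, each $\rk G_i$ times. Then
$$\int_0^\infty\chi(\widetilde W_k^\lambda)\,d\lambda=\sum_{\alpha\in\mathbb N^r,\ |\alpha|=ak}\langle\alpha,\gamma\rangle\big(\langle\alpha,d\rangle+k\deg M+1-g\big).$$
For the uniform distribution on these $\alpha$, the coordinates have mean $ak/r$ and covariances $\frac{ak(ak+r)}{r(r+1)}(\delta_{ij}-\frac1r)$. Therefore
\begin{equation}\label{RR}
\frac1{k\chi(W_k)}\int_0^\infty\chi(\widetilde W_k^\lambda)\,d\lambda=a\bar c+\frac{a(ak+r)}{r(r+1)(k\mu+1-g)}\,\Delta.
\end{equation}

\begin{proposition}\label{unstable}
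If $E$ is not semistable, $L$ is very ample and $H^1(X,L)=0$, then some filtration $\FF$ of $V$ has $\Ch(X,\FF)<0$.
\end{proposition}

\begin{proof}
Take for $(E_i)$ the Harder--Narasimhan filtration, so that $\Delta>0$. As $L$ is ample on $\PP(G_l)\subset X$, we have $a\mu(G_l)+\deg M>0$. Hence $H^1(C,\widetilde W_k^\lambda)=0$ for all $\lambda$ when $k$ is large. By \eqref{incl}, $\frac1k\av(R_k,\FF)$ is then at most the quantity \eqref{RR}. Since $h^0\geq\chi$ and $\dim V=\chi(W)$, the number $\av(V,\FF)$ is at least the quantity \eqref{RR} for $k=1$. Thus
$$\Ch(X,\FF)\leq\frac{a\Delta}{r(r+1)}\left(\frac a\mu-\frac{a+r}{\mu+1-g}\right)<0.\qedhere$$
\end{proof}

\begin{proposition}\label{zero}
Assume that $E$ is semistable, and let $\FF$ be a filtration of $V$ with weights in $\mathbb N$. Then $\Ch(X,\FF)=0$ if and only if $\FF$ is induced by some $(E_i,c_i)$ with $\mu(G_i)=\mu(E)$ for all $i$. In that case $\Hi_k(X,\FF)=0$ for large $k$, and the limit $X_0$ is $\PP(G)$, embedded by the complete linear system of $L_0=\OO_{\PP(G)}(a)\otimes\pi^*M$.
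\end{proposition}

\begin{proof}
Suppose that $\Ch(X,\FF)=0$. By Theorem \ref{fibration} and Lemma \ref{veronese}, the filtration $(W_\KK^\lambda)$ comes from a filtration of $E_\KK$ with rational weights $c_1>\dots>c_l\geq0$. The latter extends to a filtration of $E$ by subbundles $E_i$. The resulting subbundles $\widetilde W_1^\lambda$ of $W$ have the same generic fibres as the subbundles $W^\lambda$, so they are equal to them. The graded bundle $S^aG\otimes M$ is therefore semistable of slope $\mu$. It has $S^aG_i\otimes M$ as a direct summand, whence $\mu(G_i)=\mu(E)$. Thus the $G_i$ are semistable, and $\FF$ is induced by $(E_i,c_i)$.

Conversely, let $\FF$ be of this form. The $\widetilde W_k^\lambda$ and their graded pieces are zero or semistable of slope $k\mu$, so they have no $H^1$ for $k\geq1$. Hence the graded ring of $\bigoplus_kH^0(C,W_k)$, filtered by the $H^0(C,\widetilde W_k^\lambda)$, is the section ring of $(\PP(G),L_0)$. As $G$ is semistable, $L_0$ is very ample, and $S^kH^0(L_0)\to H^0(L_0^k)$ is onto for large $k$. For such $k$, descending induction on $\lambda$ shows that \eqref{incl} is an equality. This identifies $X_0$, and \eqref{RR} with $\Delta=0$ gives $\Hi_k(X,\FF)=a\bar c-a\bar c=0$.
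\end{proof}

\subsection{Chow and Hilbert stability}

We can now prove the main result.

\begin{theorem}\label{main}
Let $E$ be a vector bundle of rank $r\geq2$ over a curve $C$ of genus $g\geq2$. On $X=\PP(E)$, let $L=\OO_{\PP(E)}(a)\otimes\pi^*M$ with $a\geq1$ and
$$a\mu(E)+\deg M\geq\mu_C,$$
where $\mu_C$ is given by \eqref{muC}. It suffices that $a\mu(E)+\deg M$ be at least $2g+1$ if $g\geq3$, and at least $11/2$ if $g=2$.
\begin{enumerate}
\item[(i)] If $E$ is semistable, then $L$ is very ample, $H^1(X,L)=0$, and $(X,L)$ is Chow semistable. Moreover $(X,L)$ is Chow polystable if and only if $E$ is polystable, and Chow stable if and only if $E$ is stable.
\item[(ii)] If $E$ is not semistable, $L$ is very ample and $H^1(X,L)=0$, then $(X,L)$ is not Chow semistable.
\end{enumerate}
For all large $k$, the same statements hold for the $k$-th Hilbert point of $X\subset\PP(H^0(X,L))$.
\end{theorem}

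\begin{proof}
Part (ii) is Proposition \ref{unstable}, which also gives $\Hi_k<0$ for large $k$. Let $E$ be semistable. We have seen that $L$ is very ample, that $H^1(X,L)=0$, and that Theorem \ref{fibration} applies. So $(X,L)$ is Chow semistable.

By Proposition \ref{zero}, there is a filtration of Chow weight zero whose weights are not all equal if and only if $E$ has a nonzero proper subbundle of slope $\mu(E)$. This settles stability. If $E$ is polystable, then $G\simeq E$ in Proposition \ref{zero}. So $X_0$ is projectively equivalent to $X$, and $(X,L)$ is Chow polystable. Conversely, if $(X,L)$ is Chow polystable, a Jordan--H\"older filtration of $E$ gives an isomorphism $\PP(E)\simeq\PP(G)$ with $G$ polystable. As $C$ is not rational, this isomorphism covers an automorphism $\sigma$ of $C$. Then $E$ is a twist of $\sigma^*G$ by a line bundle, hence polystable.

For the Hilbert points, it is enough to find $k_1$ such that, for $k\geq k_1$, the function $\Hi_k(X,\cdot)$ is nonnegative and has the same zeros as $\Ch(X,\cdot)$. The previous paragraph then applies without change. Fix a basis of $V$, and view $\Hi_k$ and $\Ch$ as functions of $(\lambda_i)\in\mathbb R_{\geq0}^N$. By the theory of Gr\"obner fans \cite{BM}, \cite[Chapters 1 and 2]{St}, the number $\dim R_k\cdot\av(R_k,\FF)$ is the maximum, over the monomial initial ideals $J$ of the ideal of $X$, of the total weight of the monomials of degree $k$ outside $J$. Moreover, $\mathbb R_{\geq0}^N$ is a finite union of rational polyhedral cones on which all the $\Hi_k$, and hence $\Ch$, are linear.

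Only finitely many monomial ideals have a given Hilbert function \cite{Ma}. So finitely many bases of $V$ already produce all the sequences of functions $(\Hi_k)_k$ that occur. For these bases, choose finitely many integral generators of each cone. At each generator, either $\Ch>0$, and then $\Hi_k>0$ for large $k$, or $\Ch=0$, and then $\Hi_k=0$ for large $k$ by Proposition \ref{zero}. The existence of $k_1$ follows by linearity.
\end{proof}

Recall that $L$ is ample if and only if $a\geq1$ and $a\mu_{\min}(E)+\deg M>0$. When $a\mu_{\min}(E)+\deg M\geq\mu_C$, we have $\mu_{\min}(W)>2g$, so $L$ is very ample and $H^1(X,L)=0$ for any $E$. On this translate of the ample cone, each of the three stability properties of $E$ is therefore equivalent to the corresponding Chow property, and to the corresponding Hilbert property, of $(X,L)$.

\subsection{Construction of balanced and almost balanced metrics}

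A positively curved hermitian metric on a line bundle is balanced if its Bergman function is constant. By the theorem of S.~Zhang and H.~Luo \cite{Zh,Luo}, a very ample line bundle carries such a metric if and only if it is Chow polystable. The next corollary extends to all ranks, with an explicit exponent, the Chow semistability and the existence of almost balanced metrics in \cite[Section 2]{Ke}.

\begin{corollary}\label{balanced}
Let $E$ be semistable of rank $r$, let $L$ be any ample line bundle on $X=\PP(E)$, and let $k\geq\mu_C/\mu(L)$, for instance $k\geq r\mu_C$. If $E$ is polystable, then $L^k$ carries a balanced metric. Otherwise $(X,L^k)$ is Chow semistable and not Chow polystable, and $L^k$ carries no balanced metric, but for every $\epsilon>0$ it carries a positively curved metric whose Bergman function is within $\epsilon$ of its average in $\mathrm C^0$ norm.
\end{corollary}

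\begin{proof}
We have $\mu(L^k)=k\mu(L)$, and $r\mu(L)$ is a positive integer. By Theorem \ref{main}, only the last assertion needs a proof. Proposition \ref{zero}, applied to $L^k$ and to a Jordan--H\"older filtration, gives projective transforms $X_\tau$ of $X$ which tend, in a smooth family, to $X_0=\PP(G)$ with $G$ polystable. By Theorem \ref{main} we can choose coordinates in which $X_0$ is balanced. Give $\OO(1)|_{X_\tau}\simeq L^k$ the Fubini--Study metric. The Gram matrix $Q_\tau$ of the coordinates, for the $L^2$ product on $X_\tau$, tends to a positive multiple of the identity. The squared norms of the coordinates add up to $1$ at each point, so the Bergman function lies between the extreme eigenvalues of $Q_\tau^{-1}$.
\end{proof}

For the strictly semistable bundles of rank $2$ studied in \cite{Ke}, the slope $\mu(L)$ is an integer. The corollary then applies to every ample $L$ and every $k\geq2g+1$, or $k\geq6$ if $g=2$.

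We end with two examples on the size of $\mu_C$. First, for $E=K_C(p+q)^{\oplus r}$ the line bundle $\OO_{\PP(E)}(1)$ has slope $2g$ and is not very ample. So for $g\geq3$, the integer $2g+1$ is the smallest one that can replace $\mu_C$ in Theorem \ref{main}(i).

Secondly, very ampleness cannot replace the bound on the slope. Let $C$ be non-hyperelliptic of genus $g\geq5$. For dimension reasons there is a line bundle $\eta$ of degree zero which is not a difference of two effective divisors of degree $2$. Then $K_C$ and $K_C\otimes\eta$ are very ample. The bundle $E=K_C\oplus(K_C\otimes\eta)$ is polystable, and $L=\OO_{\PP(E)}(1)$ is very ample of slope $2g-2$. Give weight $1$ to the first summand and weight $0$ to the second. Then $\av(V,\FF)=\frac g{2g-1}>\frac12$, while $\lim\frac1k\av(R_k,\FF)\leq\frac12$ by \eqref{incl} and \eqref{RR}. Hence $(\PP(E),L)$ is not Chow semistable. Our argument does not decide what happens for very ample polarizations with $2g-2<\mu(L)<\mu_C$.

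\end{document}
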